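\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{2^{[n]}}

\begin{document}

\title{Exponential bounds for saturated families of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\setlength{\parskip}{\medskipamount}
\setlength{\parindent}{0pt}
\noindent
A family of subsets of $[n]$ is \emph{$s$-saturated} if it is maximal among the families with no $s$ pairwise disjoint members. Erd\H{o}s and Kleitman conjectured in 1974 that such a family omits at most a $2^{-(s-1)}$ fraction of all sets. Buci\'c, Letzter, Sudakov and Tran proved the bound $1/s$ and asked for a bound that is exponentially small in $s$.

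We prove bounds of this kind, independent of $n$, for two classes of families. If an $s$-saturated family is a union of $m$ weighted threshold families, with arbitrary non-negative weights, then the fraction it omits is at most $\exp(-cs/\log(2+m/s))$. This is exponentially small when $m=O(s)$, and improves on $1/s$ for $m$ as large as $\exp(c's/\log s)$. We also obtain an exponential bound when the family is stable under noise, or is sensitive to noise on a single scale only. For arbitrary families the question remains open.
\end{abstract}

\section{Introduction}

Every maximal intersecting family of subsets of $[n]=\{1,\ldots,n\}$ has exactly $2^{n-1}$ members \cite{ekr}. Once we forbid three or more pairwise disjoint sets instead of two, maximal families no longer have a common size. The largest ones have been studied since the work of Kleitman \cite{kleitman}; see, e.g., \cite{fk}. This paper is about the smallest ones.

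Throughout, $s\ge 2$ and $n\ge s-1$. A family $\F$ of non-empty subsets of $[n]$ is \emph{$s$-saturated} if it has no $s$ pairwise disjoint members, but acquires $s$ such members when any further non-empty set is added. The sets that meet $[s-1]$ form such a family, and it is believed that no smaller one exists.

\begin{conj}[Erd\H{o}s, Kleitman \cite{ek}]\label{conj:ek}
Every $s$-saturated family $\F\subseteq\ps$ satisfies $|\F|\ge(1-2^{-(s-1)})2^n$.
\end{conj}

Write $\mu$ for the uniform probability measure on $\ps$ and $\F^c=\ps\setminus\F$. Buci\'c, Letzter, Sudakov and Tran \cite{blst} obtained the first non-trivial bound, $\mu(\F^c)\le 1/s$, and raised the problem of replacing $1/s$ by an exponentially small function of $s$. Ge, Wang and Xu \cite{gwx} replaced the denominator $s$ by $s+\Omega\big((s-2)\log n/n\big)$. Also, the complements of the sets in $\F^c$ form an $(s-1)$-intersecting family, so Katona's theorem \cite{katona} gives $\mu(\F^c)\le\exp(-\Omega(s^2/n))$. In both cases the gain over $1/s$ disappears as $n$ grows.

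We do not solve the problem for all saturated families. We prove bounds of the requested type, uniformly in $n$, under either of two hypotheses.

A \emph{weighted family} is a family of the form $\{A\subseteq[n]: w(A)\ge 1\}$, where $w:[n]\to[0,\infty)$ and $w(A)=\sum_{i\in A}w(i)$. These families are the usual source of constructions with no $s$ pairwise disjoint sets (see \cite{kleitman,fk}), and the example above is one of them. Every increasing family of non-empty sets is a union of weighted families, since the supersets of a fixed non-empty set form a weighted family. Our main result depends only logarithmically on the number of weighted families used.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds. If $\F\subseteq\ps$ is $s$-saturated and is a union of $m$ weighted families, then
\[
|\F|\ge\left(1-\exp\left(-\frac{cs}{\log(2+m/s)}\right)\right)2^n.
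\]
More generally, the same bound holds for every union of $m$ weighted families that contains an $s$-saturated family.
\end{thm}

Thus the error term is $e^{-\Omega(s)}$ if $m=O(s)$. It is $e^{-\Omega(s/\log s)}$ if $m$ is polynomial in $s$, and it is smaller than every power of $1/s$ as long as $\log m=o(s/\log s)$. There is no restriction on $n$, on the weights, or on the way in which their supports overlap.

Theorem~\ref{thm:main} comes from a concentration inequality for disjoint occurrences. Let $\HH^{\square k}$ be the family of sets that contain $k$ pairwise disjoint members of $\HH$, and let $\overline A=[n]\setminus A$. By maximality, an $s$-saturated family $\F$ is increasing and satisfies
\begin{equation}\label{eq:sat}
A\notin\F\quad\Longrightarrow\quad\overline A\in\F^{\square(s-1)},
\end{equation}
as noted in \cite{blst}. So it is enough to show that a random set cannot have both a fair chance of containing no member and a fair chance of containing many disjoint members.

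\begin{thm}\label{thm:conc}
There are absolute constants $c_0>0$ and $C_0\ge1$ such that, for every $k\ge1$ and every union $\HH\subseteq\ps$ of $m$ weighted families,
\[
\mu(\HH^c)\,\mu(\HH^{\square k})\le C_0\exp(-c_0k/\Lambda),\qquad\text{where }\Lambda=1+\log(1+m/k).
\]
\end{thm}

For an increasing family whose minimal members have size at most $r$, the bound $e^{-k/(4r)}$ on this product is a standard consequence of Talagrand's convex distance inequality \cite{talagrand}. In Theorem~\ref{thm:conc} the minimal members may be arbitrarily large, and each of the $k$ disjoint members may only just reach its threshold. The idea is to show that redistributing a few elements, or applying a little noise, lifts a constant proportion of them clearly above their thresholds. Talagrand's inequality then applies. The noise rate is of order $1/\Lambda$. A similar scale appears in Kane's bound \cite{kane} on the noise sensitivity of intersections of halfspaces, although we do not use that result.

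Our second hypothesis does not refer to any representation of $\F$. Let $A$ be a uniformly random subset of $[n]$, and obtain $A^\eps$ by flipping the membership of each element independently with probability $\eps$. Define
\[
\sigma(\eps)=\PP(A^\eps\notin\F\mid A\notin\F).
\]
This function decreases from $\sigma(0)=1$ to $\sigma(1/2)=\mu(\F^c)$.

\begin{thm}\label{thm:noise}
Let $\F\subseteq\ps$ be $s$-saturated, and let $0<\eps<\beta\le1/2$.
\begin{enumerate}
\item[(i)] We have $\mu(\F^c)\le\exp\big(-\eps\,\sigma(\eps)(s-1)\big)$.
\item[(ii)] If $\sigma(\eps)\ge1/2$ and $\sigma(\beta)\le1.01\,\mu(\F^c)$, then $\mu(\F^c)\le2\exp\big(-\frac{\eps}{10\beta}(s-1)\big)$.
\end{enumerate}
\end{thm}

In (ii) only the ratio $\beta/\eps$ matters, so $\F$ may be arbitrarily sensitive to noise. The proof is short. It combines the van den Berg--Kesten inequality \cite{bk}, whose relevance to saturated families was discovered in \cite{blst}, with Borell's reverse hypercontractive inequality \cite{borell}.

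\section{The proofs}

For $u:[n]\to\R$ we write $u(A)=\sum_{i\in A}u(i)$, and $\|u\|$ is the Euclidean norm. Logarithms are natural. We use Talagrand's inequality in the following form.

\begin{lem}[Talagrand \cite{talagrand}]\label{lem:tal}
Let $\D\subseteq\ps$ be non-empty and let $t>0$. Let $\D_t$ be the family of sets $A$ for which there is a non-zero $v:[n]\to[0,\infty)$, depending on $A$, such that $v(A\triangle D)\ge t\|v\|$ for all $D\in\D$. Then $\mu(\D)\mu(\D_t)\le e^{-t^2/4}$.
\end{lem}

We need three more lemmas. The first is a standard fourth moment estimate. Recall the Paley--Zygmund inequality: $\PP(Z\ge\E Z/2)\ge(\E Z)^2/(4\,\E Z^2)$ for $Z\ge0$.

\begin{lem}\label{lem:anti}
For every $b>0$ there is $\gamma\in(0,1)$ with the following property. If $Y$ is a finite sum of independent random variables of mean zero with values in $[-1,1]$, and $\E Y^2\ge b$, then $\PP(Y\ge\gamma)\ge\gamma$.
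\end{lem}

\begin{proof}
Put $\tau^2=\E Y^2$ and $B=3+1/b$. Then $\E Y^4\le3\tau^4+\tau^2\le B\tau^4$. By H\"older's inequality, $\E|Y|\ge\tau^3/(\E Y^4)^{1/2}\ge\tau/\sqrt B$. So $Z=\max(Y,0)$ has $\E Z\ge\tau/(2\sqrt B)$ and $\E Z^2\le\tau^2$. The Paley--Zygmund inequality gives $\PP\big(Y\ge\sqrt{b/B}/4\big)\ge1/(16B)$.
\end{proof}

The next lemma puts $k$ unrelated weight functions on a common scale. After rescaling and truncating them, we share each element among the functions that value it most, and all $k$ shares have the same size. The convex minimisation used here is in the spirit of the Eisenberg--Gale construction of market equilibria \cite{eg}.

\begin{lem}\label{lem:scale}
Let $M>0$, let $n>kM$, and let $w_1,\ldots,w_k:[n]\to(0,\infty)$. There are $\lambda_1,\ldots,\lambda_k>0$ and $p_1,\ldots,p_k:[n]\to[0,1]$ such that, with
\[
a_j(i)=\min\{1,\lambda_jw_j(i)\}\qquad\text{and}\qquad v(i)=\max_ja_j(i),
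\]
the following hold.
\begin{enumerate}
\item[(a)] For each $i$ we have $\sum_jp_j(i)=1$, and $p_j(i)>0$ only if $a_j(i)=v(i)$.
\item[(b)] For each $j$ we have $\sum_ip_j(i)v(i)^2=M$. In particular, $\|v\|^2=kM$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi(t)=\int_{-\infty}^t\min\{1,e^{2u}\}\,du$. This function is increasing, convex and differentiable, and $\psi(t)\ge\max\{t,0\}$. Consider the convex function
\[
\Psi(z)=\sum_{i=1}^n\psi\Big(\max_j\big(z_j+\log w_j(i)\big)\Big)-M\sum_{j=1}^kz_j,\qquad z\in\R^k.
\]
With $z^*=\max_jz_j$ and $L=\min_{i,j}\log w_j(i)$, we have
\[
\Psi(z)\ge n\max\{z^*+L,0\}-kMz^*+M\sum_j(z^*-z_j).
\]
Since $n>kM$, the right-hand side tends to infinity with $\|z\|$. So $\Psi$ has a minimiser $z$, and we set $\lambda_j=e^{z_j}$.

The value of $\psi'$ at $\max_j(z_j+\log w_j(i))$ is $v(i)^2$. Hence the subgradients at $z$ of the $i$th summand are the vectors $v(i)^2(p_1(i),\ldots,p_k(i))$, where $(p_j(i))_j$ is a probability vector supported on the indices $j$ that maximise $\lambda_jw_j(i)$. Every such choice satisfies (a). As $0$ is a subgradient of $\Psi$ at $z$, some choice satisfies (b).
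\end{proof}

We now fix the constants for the proof of Theorem~\ref{thm:conc}. Let $\delta=1/2000$, let $\gamma$ be given by Lemma~\ref{lem:anti} with $b=\delta^2/2$, and put
\[
\kappa=\gamma/32,\qquad\eta=4^{-8}\gamma,\qquad M=128\Lambda/\kappa^2.
\]
Only $M$ depends on $m$ and $k$.

Suppose that $a_j$, $p_j$ and $v$ are as in Lemma~\ref{lem:scale}. For $\theta\in[0,1]^k$, let $v_\theta(i)=\max_j\theta_ja_j(i)$. Call a set $A\subseteq[n]$ \emph{balanced} if
\begin{equation}\label{eq:B1}
v_\theta(A)-v_\theta(\overline A)\le\kappa kM\quad\text{for all }\theta\in[0,1]^k,
\end{equation}
and
\begin{equation}\label{eq:B2}
\sum_{j=1}^k\Big|\sum_{i\in A}p_j(i)v(i)^2-\frac M2\Big|\le\kappa kM.
\end{equation}

\begin{lem}\label{lem:bal}
The sets that are not balanced have measure at most $3e^{-3k\Lambda}$.
\end{lem}

\begin{proof}
Let $A$ be uniformly random. For $u:[n]\to\R$ with $\|u\|\le r$ and for $t>0$, Hoeffding's inequality gives
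\begin{equation}\label{eq:hoeff}
\PP\big(u(A)-u(\overline A)>t\big)\le\exp\big(-t^2/(2r^2)\big).
\end{equation}

We treat \eqref{eq:B1} by dyadic chaining. For $l\ge0$, obtain $\theta^{(l)}$ by rounding each coordinate of $\theta$ down to a multiple of $2^{-l}$, and let $\theta^{(-1)}=0$. Then $v_\theta=\sum_{l\ge0}u_l$, where $u_l=v_{\theta^{(l)}}-v_{\theta^{(l-1)}}$. We have $|u_l(i)|\le2^{-l}v(i)$, so $\|u_l\|^2\le4^{-l}kM$. Also, $u_l$ is determined by $\theta^{(l)}$, so as $\theta$ varies there are at most $(2^l+1)^k\le e^{(l+1)k\Lambda}$ possibilities for it.

Let $t_l=\frac14\kappa kM(l+1)2^{-l}$, so that $\sum_lt_l=\kappa kM$. If \eqref{eq:B1} fails, then $u_l(A)-u_l(\overline A)>t_l$ for some $l$ and some possible $u_l$. By \eqref{eq:hoeff} and $\kappa^2M=128\Lambda$, this has probability at most
\[
\sum_{l\ge0}\exp\big((l+1)k\Lambda-4(l+1)^2k\Lambda\big)\le2e^{-3k\Lambda}.
\]

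By Lemma~\ref{lem:scale}(b), the left-hand side of \eqref{eq:B2} is the maximum of $\frac12(u(A)-u(\overline A))$ over the functions $u(i)=v(i)^2\sum_j\xi_jp_j(i)$ with $\xi\in\{-1,1\}^k$. Each of these has $\|u\|^2\le kM$. So \eqref{eq:B2} fails with probability at most $2^k\exp(-2\kappa^2kM)\le e^{-3k\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Adding new elements of weight zero changes neither $\mu(\HH^c)$ nor $\mu(\HH^{\square k})$, so we may assume that $n>kM$. Increasing all weights by a sufficiently small amount does not change a weighted family, so we may also assume that all weights are positive. Let $\D=\HH^c$, and note that $\emptyset\in\D$.

There are $\binom{m+k-1}{k}\le e^{k\Lambda}$ multisets of $k$ of the $m$ weight functions. For each of them, fix an ordering and fix one outcome of Lemma~\ref{lem:scale}. Call a set \emph{typical} if it is balanced for every multiset. By Lemma~\ref{lem:bal}, the sets that are not typical have measure at most $3e^{-2k\Lambda}$.

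Fix a typical set $A\in\HH^{\square k}$. For one of our multisets $w_1,\ldots,w_k$, there are pairwise disjoint sets $S_1,\ldots,S_k\subseteq A$ with $w_j(S_j)\ge1$. Let $\lambda_j$, $a_j$, $p_j$ and $v$ be the objects attached to this multiset. Given new sets $S_1',\ldots,S_k'$, say that $j$ \emph{improves} if
\[
\lambda_jw_j(S_j')\ge\lambda_jw_j(S_j)+\eta.
\]
Put $V_j=\sum_{i\in S_j}a_j(i)^2$. We shall construct new sets in one of two ways, according to the size of the numbers $V_j$. In both cases we use that, since the sets $S_j$ are disjoint and $\|v\|^2=kM$, all but at most $k/8$ indices $j$ satisfy
\begin{equation}\label{eq:size}
V_j\le\sum_{i\in S_j}v(i)^2\le8M.
\end{equation}

\begin{claim}\label{claim:small}
Suppose that $V_j\le\delta^2M$ for at least $k/2$ indices $j$. Then there are random pairwise disjoint sets $S_1',\ldots,S_k'\subseteq A$ such that each of at least $k/4$ indices improves with probability at least $\eta$.
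\end{claim}

\begin{proof}
Independently for each $i\in A$, \emph{mark} $i$ with probability $v(i)/M$. If $i$ is marked, give it to one index, choosing $j$ with probability $p_j(i)$. Let $S_j'$ consist of the unmarked elements of $S_j$ and the elements given to $j$. These sets are pairwise disjoint.

By \eqref{eq:B2}, all but at most $4\kappa k\le k/8$ indices satisfy $\sum_{i\in A}p_j(i)v(i)^2\ge M/4$. So at least $k/4$ indices satisfy this inequality, \eqref{eq:size} and $V_j\le\delta^2M$. Fix such an index $j$.

Let $G$ be the total $a_j$-weight of the elements given to $j$. By Lemma~\ref{lem:scale}(a),
\[
\E G=\frac1M\sum_{i\in A}p_j(i)v(i)^2\ge\frac14.
\]
As $G$ is a sum of independent variables with values in $[0,1]$, we have $\E G^2\le\E G+(\E G)^2$. The Paley--Zygmund inequality gives $\PP(G\ge1/8)\ge1/20$.

Let $L$ be the total $a_j$-weight of the marked elements of $S_j$. By the Cauchy--Schwarz inequality,
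\[
\E L=\frac1M\sum_{i\in S_j}a_j(i)v(i)\le\frac{\sqrt{\delta^2M\cdot8M}}{M}\le3\delta,
\]
so $\PP(L\ge1/16)\le48\delta<1/40$.

Thus with probability at least $1/40$ we have $G\ge1/8$ and $L<1/16$. In that event every marked $i\in S_j$ has $a_j(i)<1$, and hence $a_j(i)=\lambda_jw_j(i)$. Therefore $\lambda_jw_j(S_j')-\lambda_jw_j(S_j)\ge G-L\ge1/16$. Since $\eta\le1/40$, the claim follows.
\end{proof}

\begin{claim}\label{claim:large}
Suppose that $V_j>\delta^2M$ for at least $k/2$ indices $j$. Obtain $A'$ from $A$ by flipping each element of $[n]$ independently with probability $1/M$. Then there are random pairwise disjoint sets $S_1',\ldots,S_k'\subseteq A'$ such that each of at least $k/4$ indices improves with probability at least $\eta$.
\end{claim}

\begin{proof}
We first decide how to share out the new elements, so that on average they make up for the lost ones. Let $q$ range over the arrays of non-negative numbers $q_j(i)$, with $j\in[k]$ and $i\in\overline A$, such that $\sum_jq_j(i)=1$ for each $i$. Put
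\[
e_j(q)=a_j(S_j)-\sum_{i\in\overline A}q_j(i)a_j(i).
\]
By the minimax theorem, the disjointness of the sets $S_j$, and \eqref{eq:B1},
\begin{align*}
\min_q\sum_j\max\{e_j(q),0\}
&=\max_{\theta\in[0,1]^k}\min_q\sum_j\theta_je_j(q)
=\max_{\theta\in[0,1]^k}\Big(\sum_j\theta_ja_j(S_j)-v_\theta(\overline A)\Big)\\
&\le\max_{\theta\in[0,1]^k}\big(v_\theta(A)-v_\theta(\overline A)\big)\le\kappa kM.
\end{align*}
Fix a minimising $q$. All but at most $k/8$ indices have $e_j(q)\le8\kappa M$. So at least $k/4$ indices satisfy this inequality, \eqref{eq:size} and $V_j>\delta^2M$.

Independently give each $i\in A'\setminus A$ to one index, choosing $j$ with probability $q_j(i)$. Let $S_j'$ consist of $S_j\cap A'$ and the elements given to $j$. These sets are pairwise disjoint.

Fix one of the indices $j$ found above, and let $X=a_j(S_j')-a_j(S_j)$. This is a sum of independent contributions, one from each element, and each contribution lies in an interval of length $1$. We have $\E X=-e_j(q)/M\ge-8\kappa=-\gamma/4$. The elements of $S_j$ alone contribute $\frac1M(1-\frac1M)V_j\ge\delta^2/2$ to the variance of $X$. By Lemma~\ref{lem:anti},
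\[
\PP(X\ge\gamma/2)\ge\gamma.
\]

It remains to account for the truncation in the definition of $a_j$. Let $Q=\{i\in S_j:a_j(i)=1\}$, so that $|Q|\le V_j\le8M$. Obtain $X'$ from $X$ by dropping the contributions of the elements of $Q$. These contributions are non-positive, so $X'\ge X$. Moreover, $X'$ is independent of the event $Q\subseteq A'$, which has probability at least $(1-1/M)^{8M}\ge4^{-8}$. So with probability at least $4^{-8}\gamma=\eta$ we have both $X'\ge\gamma/2$ and $Q\subseteq A'$. In that event every element $i$ lost from $S_j$ has $a_j(i)=\lambda_jw_j(i)$, and hence $\lambda_jw_j(S_j')-\lambda_jw_j(S_j)\ge X'\ge\eta$.
\end{proof}

At least one of the two claims applies to $A$. If we use Claim~\ref{claim:small}, put $A'=A$. In either case the number of improving indices is at most $k$ and has mean at least $\eta k/4$. So it is at least $\eta k/8$ with probability at least $\eta/8$.

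Suppose that $j$ improves, and let $D\in\D$. Since $w_j(D)<1\le w_j(S_j)$, we have $\lambda_jw_j(S_j'\setminus D)\ge\eta$. Hence
\[
v(S_j'\setminus D)\ge a_j(S_j'\setminus D)\ge\min\{1,\lambda_jw_j(S_j'\setminus D)\}\ge\eta.
\]
If at least $\eta k/8$ indices improve, then, as the sets $S_j'$ are disjoint, every $D\in\D$ satisfies
\[
v(A'\setminus D)\ge\frac{\eta^2k}{8}=t\|v\|,\qquad\text{where }t=\frac{\eta^2}{8}\sqrt{\frac kM}.
\]
That is, $A'\in\D_t$ in the notation of Lemma~\ref{lem:tal}.

We have shown that every typical $A\in\HH^{\square k}$ either lies in $\D_t$, or is moved into $\D_t$ with probability at least $\eta/8$ when each element is flipped with probability $1/M$. Neither $t$ nor the flipping probability depends on $A$, and flipping preserves $\mu$. Therefore
\[
\mu(\HH^{\square k})\le3e^{-2k\Lambda}+(1+8/\eta)\,\mu(\D_t).
\]
Multiplying by $\mu(\D)$ and applying Lemma~\ref{lem:tal}, we get
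\[
\mu(\D)\,\mu(\HH^{\square k})\le3e^{-2k\Lambda}+(1+8/\eta)\exp\left(-\frac{\eta^4k}{256M}\right).
\]
Since $\Lambda\ge1$ and $M$ is an absolute constant times $\Lambda$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\HH$ be a union of $m$ weighted families that contains an $s$-saturated family $\F$. Put $k=s-1$ and $d=\mu(\HH^c)$. If $A\notin\HH$, then $\overline A\in\F^{\square k}\subseteq\HH^{\square k}$ by \eqref{eq:sat}. Hence $\mu(\HH^{\square k})\ge d$. As $\HH^{\square k}\subseteq\HH$, it also follows that $d\le1/2$. By Theorem~\ref{thm:conc},
\[
d^{\,2+\log_2C_0}\le d^2/C_0\le\exp(-c_0k/\Lambda).
\]
The theorem follows, because $k\ge s/2$ and $\Lambda\le4\log(2+m/s)$.
\end{proof}

We turn to Theorem~\ref{thm:noise}, for which we need two known inequalities.

\begin{lem}[van den Berg, Kesten \cite{bk}]\label{lem:bk}
Let $\F\subseteq\ps$ be increasing, and let $B$ be a random set that contains the elements of $[n]$ independently, with arbitrary probabilities. Then $\PP(B\in\F^{\square k})\le\PP(B\in\F)^k$.
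\end{lem}

\begin{lem}[Borell \cite{borell}; see also \cite{morss}]\label{lem:borell}
Let $\G\subseteq\ps$ be non-empty and let $0<\eps<1/2$. For a fixed set $A$, let $h(A)=\PP(A^\eps\in\G)$. Then the average of $h(A)^{-2\eps}$ over $A\subseteq[n]$ is at most $1/\mu(\G)$.
\end{lem}

Lemma~\ref{lem:borell} is the case $f=\mathbf 1_\G$, $p=-q=2\eps$, $\rho=1-2\eps$ of the inequality $\|T_\rho f\|_q\ge\|f\|_p$. Here $T_\rho$ is the noise operator, and the inequality holds for $f\ge0$, $q<p<1$ and $0\le\rho\le\sqrt{(1-p)/(1-q)}$.

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Put $k=s-1$, $\D=\F^c$, $d=\mu(\D)$ and $\G=\{\overline A:A\in\D\}$. By \eqref{eq:sat}, $\G\subseteq\F^{\square k}$.

Let $R$ be a subcube of $\ps$ in which $\D$ and $\G$ have positive densities $x_R$ and $y_R$, and let $0<\alpha<1/2$. For $A\in R$, flip each free coordinate of $R$ independently with probability $\alpha$. Let $g(A)$ and $h(A)$ be the probabilities that the result lies in $\D$ and in $\G$, respectively. Let $\sigma_R$ be the average of $g$ over $\D\cap R$.

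By Lemma~\ref{lem:bk}, $h(A)\le(1-g(A))^k\le e^{-kg(A)}$. So Lemma~\ref{lem:borell}, applied in $R$, shows that the average of $e^{2\alpha kg}$ over $R$ is at most $1/y_R$. Keeping only the sets in $\D$ and using Jensen's inequality, we obtain
\begin{equation}\label{eq:fibre}
x_R\,y_R\le\exp(-2\alpha k\sigma_R).
\end{equation}
Taking $R=\ps$ and $\alpha=\eps$ proves (i).

For (ii), choose $R$ at random: independently, leave each coordinate free with probability $2\beta$, and otherwise fix it uniformly. Take $\alpha=\eps/(2\beta)$. Define $x_R$, $y_R$ and $\sigma_R$ as above, with $\sigma_R=0$ if $x_R=0$. Two independent uniform points of $R$ are jointly distributed as $(A,A^\beta)$. A uniform point of $R$ and its flipped version are jointly distributed as $(A,A^\eps)$. Hence
\[
\E x_R=\E y_R=d,\qquad\E x_R^2=\E y_R^2=d\,\sigma(\beta)\le1.01d^2,\qquad\E[x_R\sigma_R]=d\,\sigma(\eps)\ge d/2.
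\]
Call $R$ \emph{bad} if $\min\{x_R,y_R\}<d/2$. By Chebyshev's inequality, $R$ is bad with probability at most $0.08$. By the Cauchy--Schwarz inequality, the bad subcubes contribute at most $\sqrt{0.08\cdot1.01}\,d<0.3d$ to $\E[x_R\sigma_R]$. So some subcube that is not bad has $\sigma_R\ge1/5$. For this subcube, \eqref{eq:fibre} gives $d^2/4\le\exp(-\eps k/(5\beta))$, as required.
\end{proof}

\section{Conclusion}

The main question left open is whether the factor $\Lambda$ can be removed from Theorem~\ref{thm:conc}, that is, whether every increasing family $\HH$ satisfies $\mu(\HH^c)\mu(\HH^{\square k})\le e^{-ck}$. This would give an exponential error term for all saturated families. Theorem~\ref{thm:main} gives such an error term when $m/s$ is bounded. The following observation shows that extending this to any range in which $m/s$ tends to infinity would already settle the general case.

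\begin{prop}
Let $c>0$ and let $\omega(s)\to\infty$. Suppose that, for all $s$, every $s$-saturated family $\F$ that is a union of at most $s\,\omega(s)$ weighted families satisfies $\mu(\F^c)\le e^{-c(s-1)}$. Then every $s$-saturated family satisfies this bound.
\end{prop}

\begin{proof}
Let $\F$ be $s$-saturated, and write it as a union of $m$ weighted families. Take $N$ disjoint copies of the ground set, and let $\F_N$ consist of the sets whose intersection with at least one copy belongs to the corresponding copy of $\F$. Then $\F_N$ has no $N(s-1)+1$ pairwise disjoint members, and by \eqref{eq:sat} it is $(N(s-1)+1)$-saturated. It is a union of $Nm$ weighted families, so the hypothesis applies to it when $N$ is large. Hence $\mu(\F^c)^N=\mu(\F_N^c)\le e^{-cN(s-1)}$.
\end{proof}

One of the two proofs in \cite{blst} is algebraic, and one might hope to reach Conjecture~\ref{conj:ek} by similar means. We end with an example that limits this approach. For a field $K$, let $R_n=K[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$. Increasing families correspond to monomial ideals $I$ of $R_n$, and having no $s$ pairwise disjoint members means that $I^s=0$. Conjecture~\ref{conj:ek} is equivalent to the statement that $\dim I^{s-1}\le2^{n-s+1}$ for every such ideal. For general ideals, no bound better than $1/s$ holds uniformly in $n$.

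\begin{ex}
Let $s$ be prime, let $K=\mathbb F_s$, and let $I$ be generated by $\ell=x_1+\cdots+x_n$. Then $\ell^s=0$, and $\dim I^{s-1}$ is the number of Jordan blocks of size $s$ of multiplication by $\ell$ on $R_n$. Adding a variable replaces each block of size $j<s$ by blocks of sizes $j-1$ and $j+1$, and each block of size $s$ by two blocks of size $s$. So the non-empty blocks of size less than $s$ correspond to the walks of length $n$ with steps $\pm1$ that start at $1$ and stay in $\{1,\ldots,s-1\}$. For fixed $s$ there are $o(2^n)$ such walks. Hence $\dim I^{s-1}=(1/s-o(1))2^n$.
\end{ex}

Thus an argument that improves on $1/s$ for all $n$ has to use either the fact that the ideal is monomial or the choice of the field.

\end{document}
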